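\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Symmetry and Uniqueness of Magnetic Skyrmions\\ with Dipolar Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the energy of an ultrathin ferromagnetic film with its nonlocal dipolar interaction, we determine all skyrmion minimizers near the conformal limit. We first show that every solution of degree one in the admissible class with energy at most $8\pi$ is axially symmetric. This holds for any isotropic interaction of order at most one. We then show that the minimizer is unique up to translations and a mirror reflection, for every ratio of the Dzyaloshinskii--Moriya and dipolar strengths. There is a sharp threshold for this ratio. At and above it the minimizer is exactly of N\'eel type, and below it there are exactly two minimizers up to translations. To our knowledge, exact symmetry and uniqueness of skyrmion minimizers were previously known only for local energies.
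\end{abstract}

\noindent{\it Keywords:} magnetic skyrmions; dipolar interaction; axial symmetry; Pohozaev identities; uniqueness.

\smallskip
\noindent{\it MSC(2020):} 35Q60, 35A02, 35B06, 58E20, 82D40.

\section{Introduction}

The subject of this paper is the energy
\begin{equation}\label{E}
E(m)=D(m)+\sigma^2\big(A(m)+B(m)\big),\qquad
D(m)=\int|\nabla m|^2,\quad A(m)=\int|m'|^2,
\end{equation}
of a map $m=(m',m_3):\R^2\to\Sp$, where $m'=(m_1,m_2)$ and
\begin{equation}\label{B}
\begin{split}
B(m)=-2\lambda\int m'\cdot\nabla m_3
&+\frac{1-\lambda}{4\pi}\iint\frac{\dv m'(x)\,\dv m'(y)}{|x-y|}\,dx\,dy\\
&-\frac{1-\lambda}{8\pi}\iint\frac{(m_3(x)-m_3(y))^2}{|x-y|^3}\,dx\,dy .
\end{split}
\end{equation}
Integrals are over $\R^2$ unless stated otherwise. This is the model of Bernand-Mantel, Muratov and Simon \cite{BMS,BMS2} for the magnetization of an ultrathin film. The terms $D$ and $A$ are the exchange and anisotropy energies. The first term of $B$ is the Dzyaloshinskii--Moriya interaction (DMI), and the other two form the dipolar, or stray field, energy. The parameter $\sigma>0$ measures the joint strength of these two interactions, and $\lambda\in[0,1]$ is the share of the DMI. Skyrmions are the minimizers of $E$ in
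\[
\A=\Big\{m:\ m+e_3\in H^1(\R^2;\R^3),\ |m|=1,\ D(m)<16\pi,\
\frac1{4\pi}\int m\cdot(\partial_1m\times\partial_2m)=1\Big\}.
\]

Since the early physical work, such as \cite{BH}, skyrmions have usually been computed under an axially symmetric ansatz. Whether minimizers really have this symmetry, and whether they are unique, has been studied mainly for local energies, in which the dipolar terms are dropped. Melcher \cite{Me} proved existence. D\"oring and Melcher \cite{DM} studied the conformal limit and asked about uniqueness and symmetry. Li and Melcher \cite{LM} showed that the symmetric skyrmion is a strict local minimizer in a strong field, and Gustafson and Wang \cite{GW} analysed the conformal limit within the symmetric class. For local energies, symmetry and uniqueness of minimizers have recently been established by Duan \cite{Du}, by Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, and by Li \cite{Li}.

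The dipolar energy is present in every ferromagnetic film, and it changes the picture. It can stabilize a skyrmion without any DMI, and it competes with the DMI for the direction of $m'$; see \cite{BLB,BMS2}. It was proved in \cite{BMS} that $E$ attains its minimum in $\A$ whenever $\sigma^2(1+\lambda)^2\le2$. It was also proved there that, as $\sigma\to0$, minimizers approach rotated and rescaled copies of the Belavin--Polyakov map
\[
\Phi(x)=\Big(-\frac{2x}{1+|x|^2},\ \frac{1-|x|^2}{1+|x|^2}\Big),
\]
and that the limiting rotation angle is zero precisely when $\lambda\ge\lambda_*$, where
\[
\lambda_*=\frac{\kappa}{1+\kappa}\approx0.48,\qquad \kappa=\frac{3\pi^2}{32}.
\]
These asymptotic results leave three questions open for fixed $\sigma>0$. Are the minimizers symmetric? How many are there? Does a sharp transition occur near $\lambda_*$? We answer all three for small $\sigma$.

Write $r=|x|$, $e_r=(x/r,0)$ and $e_\varphi=e_3\times e_r$. Let $S_\alpha$ be the rotation by $\alpha$ about $e_3$, acting on $\R^3$ or $\R^2$, and put $(T_\alpha m)(x)=S_\alpha m(S_{-\alpha}x)$.

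\begin{defn}
A map $m$ is \emph{axially symmetric} if $T_\alpha m=m$ for all $\alpha$, that is,
\[
m=m_r(r)e_r+m_\varphi(r)e_\varphi+m_3(r)e_3 .
\]
It is of \emph{N\'eel type} if $m_\varphi\equiv0$ and of \emph{Bloch type} if $m_r\equiv0$. Its \emph{mirror image} is obtained by changing the sign of $m_\varphi$.
\end{defn}

For symmetry we need neither minimality nor the particular form \eqref{B}, but only the following assumption.
\begin{itemize}
\item[$(K)$] $B(m)=\int(m+e_3)\cdot\K(m+e_3)$, where $\K$ is a real symmetric Fourier multiplier that commutes with every $T_\alpha$ and whose matrix symbol has operator norm $|K(k)|\le|k|$.
\end{itemize}
The energy \eqref{B} satisfies $(K)$, with
\begin{equation}\label{K}
\K\xi=\Big(-\lambda\nabla\xi_3-\frac{1-\lambda}2\nabla|\nabla|^{-1}\dv\xi',\ \
\lambda\dv\xi'-\frac{1-\lambda}2|\nabla|\xi_3\Big).
\end{equation}
Minimizers are weak solutions of
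\begin{equation}\label{EL}
-\Delta m+H=(|\nabla m|^2+H\cdot m)\,m,\qquad H=\sigma^2\big((m',0)+\K(m+e_3)\big).
\end{equation}

\begin{thm}\label{T1}
There is an absolute constant $\sigma_0>0$ with the following property. Let $0<\sigma<\sigma_0$ and let $(K)$ hold. Then every weak solution $m\in\A$ of \eqref{EL} with $E(m)\le8\pi$ is axially symmetric after a translation.
\end{thm}

The level $8\pi$ is the energy of a skyrmion that has collapsed to a point. For small $\sigma$, the minimizers of \eqref{E}--\eqref{B} lie below it.

We now return to \eqref{B}. For small $\sigma$, define $\eps\in(0,1/e)$ and $L$ by
\[
\sigma=\eps L,\qquad L=|\log\eps|,
\]
and set
\[
\gamma(c,\lambda)=\lambda c+\frac\kappa6(1-\lambda)(1-3c^2),\qquad
c_\lambda=\min\Big\{1,\frac{\lambda}{\kappa(1-\lambda)}\Big\},\qquad
\bar\gamma=\gamma(c_\lambda,\lambda),
\]
with $c_\lambda=1$ for $\lambda=1$. The point $c_\lambda$ maximizes $\gamma(\cdot,\lambda)$ on $[-1,1]$. Comparison with $c=1/2$ gives $\pi^2/256\le\bar\gamma\le1$.

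\begin{thm}\label{T2}
Let $B$ be given by \eqref{B}. If $\sigma$ is small, then for every $\lambda\in[0,1]$ and every minimizer $m$ there are $x_0\in\R^2$, $t>0$, $\chi\in\R$ and an axially symmetric map $U$ such that
\[
m(x_0+x)=S_\chi U(Lx/t),\qquad \|U-\Phi\|_\infty+\|\nabla(U-\Phi)\|_2=O(\eps),
\]
and
\[
t=\frac{\bar\gamma}2+O(L^{-1}),\qquad \cos\chi=c_\lambda+O(\eps^{1/2}),\qquad
E(m)=8\pi-2\pi\bar\gamma^2\eps^2L+O(\eps^2).
\]
The smallness condition and all error terms are uniform in $\lambda$.
\end{thm}

The leading terms here are those found in \cite{BMS}. We derive them in a form that allows two minimizers to be compared, and this gives the main result.

\begin{thm}\label{T3}
Let $B$ be given by \eqref{B}. For every sufficiently small $\sigma>0$ there is a number $\lambda_\sigma=\lambda_*+O(\eps^{1/2})$ such that the following holds.
\begin{itemize}
\item[\rm(i)] If $\lambda_\sigma\le\lambda\le1$, then $E$ has exactly one minimizer in $\A$ up to translations, and it is of N\'eel type.
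\item[\rm(ii)] If $0\le\lambda<\lambda_\sigma$, then $E$ has exactly two minimizers in $\A$ up to translations. They are axially symmetric mirror images of each other, and $m_\varphi(r)\ne0$ for all $r>0$. For $\lambda=0$ they are of Bloch type.
\item[\rm(iii)] In case {\rm(ii)}, the angle constructed in the proof of Theorem \ref{T2} satisfies
\[
1-\cos\chi=\frac{\lambda_\sigma-\lambda}{\lambda_*(1-\lambda)}\big(1+O(\eps^{1/2})\big).
\]
\end{itemize}
\end{thm}

The plan of the proof resembles that in the work of Zeng and Zhou \cite{ZZ} on Gross--Pitaevskii systems with ring-shaped potentials, which builds on the Pohozaev method of \cite{CLL,DLY}. When Pohozaev identities control only part of the kernel of the limit problem, they first prove a symmetry that removes the rest. They then subtract the identities satisfied by two ground states. In our problem the kernel has dimension six. Axial symmetry removes two translations and two tilts of the target sphere, and Pohozaev identities control the radius and the angle $\chi$. The identity for $\chi$ degenerates at the threshold. There we use the mirror symmetry to divide it by $\sin\chi$.

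The symmetry proof in \cite{ZZ} cuts and reflects a minimizer, following Lopes \cite{Lo} and Mari\c{s} \cite{Ma}. This cannot give axial symmetry here, since $B$ is nonlocal and the glued map would jump across the cut. We use that device only for the component $m_\varphi$. To prove Theorem \ref{T1} we compare a solution with its rotated copies, through a quadratic energy identity of the kind used in \cite{LM}. Deducing symmetry from a nondegenerate limit is a familiar principle; see for instance \cite{FLS}.

\begin{rem}
Our results concern small $\sigma$, which is the regime of the asymptotic theory in \cite{BMS}. We make no claim for the rest of the existence range. The case $\lambda=1$ is a local energy of the kind treated in \cite{DMSS,Li}, so the new part of Theorem \ref{T3} is the range $0\le\lambda<1$.
\end{rem}

Section 2 proves Theorem \ref{T1}. Section 3 expands the Pohozaev identities and proves Theorem \ref{T2}. Theorem \ref{T3} is proved in Section 4, and the explicit integrals are computed in the appendix. Throughout, $C$ denotes constants independent of $\sigma$, $\lambda$, $\K$ and the solution.

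\section{Axial symmetry of low energy solutions for isotropic interactions}

In this section we assume only $(K)$. We use two known results.
\begin{itemize}
\item[$(R)$] \emph{Rigidity} \cite{BMS,HZ}. Every $m\in\A$ has $D(m)\ge8\pi$, and there are $S\in SO(3)$, $\rho>0$ and $x_0\in\R^2$ with
\[
\|\nabla(m(x_0+\rho\,\cdot)-S\Phi)\|_2^2\le C(D(m)-8\pi).
\]
\item[$(S)$] \emph{Regularity} \cite[Theorem 1.1]{ST}. Let $v\in H^1(B_1;\R^3)$ solve $-\Delta v=\Omega\cdot\nabla v+f$, with $\Omega$ antisymmetric and $\|\Omega\|_{L^2(B_1)}$ below an absolute constant. Then
\[
\|v\|_{W^{2,4/3}(B_{1/2})}\le C\big(\|f\|_{L^{4/3}(B_1)}+\|v\|_{L^1(B_1)}\big).
\]
\end{itemize}

Let $[\xi]=\||\nabla|^{1/2}\xi\|_2$. Assumption $(K)$ and Sobolev's inequality give
\begin{equation}\label{basic}
\Big|\int\xi\cdot\K\eta\Big|\le[\xi][\eta],\qquad [\xi]^2\le\|\xi\|_2\|\nabla\xi\|_2,\qquad
\|\xi\|_4\le C[\xi]\le C\|\nabla\xi\|_{4/3}.
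\end{equation}
Let $\xi\in H^1$ and $\nabla Y\in L^{4/3}\cap L^2$. By Plancherel's theorem,
$[\xi]^2\le[\xi]\,\||\nabla|^{-1/2}\nabla Y\|_2+\|\xi\|_2\|\nabla(\xi-Y)\|_2$. Hence
\begin{equation}\label{split}
[\xi]^2\le C\|\nabla Y\|_{4/3}^2+2\|\xi\|_2\|\nabla(\xi-Y)\|_2 .
\end{equation}
We write $w_G$ for the mean of $w$ over $G$. Poincar\'e's inequality on dyadic discs gives
\begin{equation}\label{means}
|w_{B_R(y)}-w_{B_1(y)}|\le C\log R\,\|\nabla w\|_2\qquad(R\ge2).
\end{equation}
Finally, put
\[
\omega=|\nabla\Phi|^2=\frac8{(1+r^2)^2},\qquad \|\xi\|_*^2=\int\big(|\nabla\xi|^2+\omega|\xi|^2\big),
\]
and note that $|\Phi+e_3|\le2/r$.

The first lemma shows that a low energy solution is close to $\Phi$, with an error bounded by a power of its own length scale.

\begin{lem}\label{Lconc}
Let $\sigma$ be small and let $m\in\A$ solve \eqref{EL} with $E(m)\le8\pi$. There are $x_0$, $\rho$, $\chi$ such that $u(x)=S_{-\chi}m(x_0+\rho x)$ and $\delta=\sigma\rho$ satisfy
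\begin{gather}
\delta+\delta\|u+e_3\|_2^2\le C\sigma,\qquad [u+e_3]+\|\nabla u\|_4+\|\nabla^2u\|_2\le C,\label{c1}\\
\|\nabla(u-\Phi)\|_2\le C\delta^{2/5},\qquad \|u-\Phi\|_\infty\le C\delta^{1/5},\label{c2}\\
\int\omega\,u\cdot\partial_j\Phi=0,\qquad j=1,2.\label{c3}
\end{gather}
\end{lem}

\noindent\textbf{Proof.} Since $|\nabla m_3|\le|m'||\nabla m|$, Sobolev's inequality gives
\[
\|m_3+1\|_2^2\le\frac1{4\pi}\|\nabla m_3\|_1^2\le4A(m).
\]
So $\|m+e_3\|_2^2\le5A(m)$. Let $Z=D(m)-8\pi\ge0$. From $E(m)\le8\pi$ and \eqref{basic} we get $Z+\sigma^2A(m)\le C\sigma^2A(m)^{1/2}$, and thus $Z\le C\sigma^2$.

Take $S,\rho,x_0$ from $(R)$, and put $v=m(x_0+\rho\,\cdot)$, $w=v-S\Phi$ and $N=\|v+e_3\|_2$. Rescaling the inequality $E(m)\le8\pi$ and using \eqref{split} with $Y=S\Phi$, we find
\[
Z+\tfrac15\delta^2N^2\le\sigma\delta[v+e_3]^2\le C\sigma\delta\big(1+NZ^{1/2}\big).
\]
For small $\sigma$ the last term is absorbed on the left. Therefore
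\[
Z+\delta^2N^2\le C\sigma\delta,\qquad NZ^{1/2}\le C\sigma,\qquad [v+e_3]\le C.
\]
Moreover $N\ge\|v-v_{B_1}\|_{L^2(B_1)}\ge\|\Phi-\Phi_{B_1}\|_{L^2(B_1)}-C\sigma\ge1/C$. Hence $\delta\le C\sigma$.

Next we show that $S$ almost fixes $e_3$. Let $d=Se_3-e_3$ and $\ell=|\log\delta|$. The function $w-d=(v+e_3)-S(\Phi+e_3)$ has mean at most $C\delta N+C\delta\le C\delta^{1/2}$ on each disc of radius $1/\delta$. As $\|\nabla w\|_2\le C\delta^{1/2}$, \eqref{means} gives
\[
\sup_y\|w-d\|_{L^2(B_1(y))}\le C\ell\delta^{1/2}.
\]
Since $|v|=1$, it follows that $\|2d\cdot S\Phi+|d|^2\|_{L^2(B_1)}\le C\ell\delta^{1/2}$. The functions $1,\Phi_1,\Phi_2,\Phi_3$ are linearly independent on $B_1$, so $|d|\le C\ell\delta^{1/2}$. Thus $|S-S_\chi|\le C\ell\delta^{1/2}$ for some $\chi$, and $u=S_{-\chi}v$ satisfies
\begin{equation}\label{uloc}
\|\nabla(u-\Phi)\|_2+\sup_y\|u-\Phi\|_{L^2(B_1(y))}\le C\delta^{2/5}.
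\end{equation}

The continuous map $y\mapsto\big(\int\omega\,u(\cdot+y)\cdot\partial_j\Phi\big)_{j=1,2}$ is within $C\delta^{2/5}$ of the same map with $\Phi$ in place of $u$. The latter vanishes at $0$, where its derivative is a positive multiple of the identity. By Brouwer's theorem the former has a zero with $|y|\le C\delta^{2/5}$. Shifting $x_0$ gives \eqref{c3} and preserves \eqref{uloc}.

In the new variables,
\begin{gather}
E(m)=D(u)+\delta^2A(u)+\sigma\delta\int(u+e_3)\cdot\tilde\K(u+e_3),\label{Eu}\\
-\Delta u+h=(|\nabla u|^2+h\cdot u)u,\qquad h=\delta^2(u',0)+\sigma\delta\tilde\K(u+e_3).\label{ELu}
\end{gather}
Here $\tilde\K$ has symbol $\rho S_{-\chi}K(k/\rho)S_\chi$ and again satisfies $(K)$. In particular,
\begin{equation}\label{h}
\|h\|_2\le\delta^2N+C\sigma\delta\le C\sigma\delta .
\end{equation}
Equation \eqref{ELu} has the form required in $(S)$, with $\Omega_{ij}=u_i\nabla u_j-u_j\nabla u_i$ and $|f|\le|h|$. By \eqref{uloc}, $\Omega$ is small in $L^2$ on every disc of some fixed radius $a$. Applying $(S)$ to $u$ minus its mean, we obtain
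\[
\|\nabla u\|_{L^4(B_{a/2}(y))}\le C\big(\|\nabla u\|_{L^2(B_a(y))}+\|h\|_{L^2(B_a(y))}\big).
\]
Summing fourth powers over a covering gives $\|\nabla u\|_4\le C$. Then \eqref{ELu} gives $\|\nabla^2u\|_2\le C$. The bound on $\|u-\Phi\|_\infty$ follows from \eqref{uloc} and the inequality $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{H^2}$ on unit discs.\qed

\medskip
Let $\mathcal J=\{a-(a\cdot\Phi)\Phi+b\times\Phi:\ a,b\in\R^3\}$. The next lemma is a form of the known nondegeneracy of $\Phi$; see \cite{BMS,CLW}.

\begin{lem}\label{Lgap}
For each $\xi\in H^1(\R^2;\R^3)$ there is $Y\in\mathcal J$ with $\|Y\|_*\le C\|\xi\|_*$ and
\[
\frac1C\|\xi-Y\|_*^2\le\int\big(|\nabla\xi|^2-\omega|\xi|^2\big)
+C\|\xi\|_*\Big(\int\omega(\xi\cdot\Phi)^2\Big)^{1/2}.
\]
\end{lem}

\noindent\textbf{Proof.} Use $y=\Phi(x)\in\Sp$ as the variable. The first integral becomes $Q(\xi)=\int_{\Sp}(|\nabla\xi|^2-2|\xi|^2)$. The field $Y_a=a-(a\cdot y)y$ has mean $2a/3$ and satisfies $(-\Delta_{\Sp}-2)Y_a=-4(a\cdot y)y$. Write $\xi=Y_a+My+\eta$, where $M$ is a matrix and $\eta$ contains only spherical harmonics of degree at least two. Then $|a|+|M|\le C\|\xi\|_*$, and
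\[
\tfrac12\|\eta\|_*^2\le Q(\eta)=Q(\xi-Y_a)=Q(\xi)+8\int_{\Sp}(a\cdot y)(y\cdot\xi).
\]
Since $y\cdot My=y\cdot\xi-y\cdot\eta$, the symmetric part of $M$ is bounded by $C(\|y\cdot\xi\|_{L^2(\Sp)}+\|\eta\|_*)$. Take $Y=Y_a+\frac12(M-M^T)y$.\qed

\subsection{Proof of Theorem \ref{T1}}

Let $u$ be as in Lemma \ref{Lconc}, and suppose that $\xi=T_\alpha u-u\not\equiv0$ for some $\alpha$.

\medskip
\noindent\emph{Step 1. An identity for $\xi$.}
The right side of \eqref{Eu} is a quadratic form in $u+e_3$, and it takes the same value at $u$ and at $u+\xi$. Expand it, and use \eqref{ELu} and $2u\cdot\xi=-|\xi|^2$. This gives
\begin{equation}\label{id}
\int\big(|\nabla\xi|^2+\delta^2|\xi'|^2+\sigma\delta\,\xi\cdot\tilde\K\xi\big)
=\int(|\nabla u|^2+h\cdot u)|\xi|^2 .
\end{equation}
Also $\xi\cdot(u+T_\alpha u)=0$, so \eqref{c2} gives
\begin{equation}\label{tan}
|\xi\cdot\Phi|\le C\delta^{1/5}|\xi|\quad\text{in }\R^2.
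\end{equation}
Let $\mathcal J_0$ be the span of $\partial_1\Phi$, $\partial_2\Phi$, $x\cdot\nabla\Phi$ and $e_3\times\Phi$. The last two fields are fixed by $T_{-\alpha}$, and the span of the first two is invariant. Together with \eqref{c3}, this shows that
\begin{equation}\label{orth}
\int\omega\,\xi\cdot W=0\quad\text{for all }W\in\mathcal J_0 .
\end{equation}
Relations \eqref{id}--\eqref{orth} are homogeneous in $\xi$. We multiply $\xi$ by a constant so that
\begin{equation}\label{norm}
\|\xi\|_*^2+\delta^2\|\xi\|_2^2=1.
\end{equation}

\noindent\emph{Step 2. The field $\xi$ is close to $\mathcal J$.}
Take $Y$ from Lemma \ref{Lgap}. By \eqref{tan}, $|\xi_3|\le|\xi|/2$ for $r\ge8$. Hence $\|\xi\|_2^2\le2\|\xi'\|_2^2+C$.

The function $V=|\nabla u|^2-\omega$ satisfies $\|V\|_1\le C\delta^{2/5}$ and $\|V\|_2\le C$. By the inequalities of H\"older and Gagliardo--Nirenberg,
\[
\int|V||\xi|^2\le\|V\|_1^{6/7}\|V\|_2^{1/7}\|\xi\|_{28}^2
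\le C\delta^{12/35}\|\xi\|_2^{1/7}\le C\delta^{1/5}.
\]
Since $\|\nabla Y\|_{4/3}\le C$, estimates \eqref{basic}, \eqref{split} and \eqref{h} give
\[
\sigma\delta\Big|\int\xi\cdot\tilde\K\xi\Big|+\int|h||\xi|^2\le C\sigma\delta[\xi]^2
\le C\sigma\delta+C\sigma\|\xi-Y\|_*\,\delta\|\xi\|_2 .
\]
Insert these bounds in \eqref{id}, and apply Lemma \ref{Lgap} and \eqref{tan}. For small $\sigma$ the last product is absorbed, and we obtain
\begin{equation}\label{close}
\|\xi-Y\|_*+\delta\|\xi\|_2\le C\delta^{1/10}.
\end{equation}

\noindent\emph{Step 3. The field $Y$ is small.}
Let $Y_\infty$ be the limit of $Y$ at infinity, so that $|Y-Y_\infty|\le C/r$. Taking means over $B_{1/\delta}$ and using \eqref{means} and \eqref{close}, we get
\[
|Y_\infty|\le C\delta+C\delta\|\xi\|_2+C|\log\delta|\,\|\xi-Y\|_*\le C|\log\delta|\,\delta^{1/10}.
\]
The elements of $\mathcal J$ that vanish at infinity form a space of dimension four. This space is $\mathcal J_0$, because
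\[
x\cdot\nabla\Phi=-e_3+\Phi_3\Phi,\quad
\partial_1\Phi=-e_1+\Phi_1\Phi-e_2\times\Phi,\quad
\partial_2\Phi=-e_2+\Phi_2\Phi+e_1\times\Phi .
\]
So if $W_1,\dots,W_4$ is a basis of $\mathcal J_0$, then $|Y_\infty|+\sum_j|\int\omega\,Y\cdot W_j|$ is a norm on $\mathcal J$. By \eqref{orth} and \eqref{close}, $\|Y\|_*\le C|\log\delta|\,\delta^{1/10}$. Now \eqref{norm} and \eqref{close} give $1\le C|\log\delta|\,\delta^{1/10}$. This is false for small $\sigma$, since $\delta\le C\sigma$. Therefore $u$ is axially symmetric.\qed

\section{Refined concentration of minimizers for the dipolar energy}

From now on $B$ is given by \eqref{B} and $\sigma=\eps L$ is small. By scaling,
\begin{equation}\label{scal}
E\big(S_\chi U(L\cdot/t)\big)=D(U)+\eps^2t^2A(U)+\eps^2Lt\,B(S_\chi U).
\end{equation}
We have $\Phi=-\sin\Theta\,e_r+\cos\Theta\,e_3$ with $\Theta=2\arctan r$. Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
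\[
\Theta_\eps=\pi-\zeta(\eps r)(\pi-\Theta),\qquad \Phi_\eps=-\sin\Theta_\eps\,e_r+\cos\Theta_\eps\,e_3 .
\]
An axially symmetric map has degree $\frac12(m_3(0)-m_3(\infty))$. By Lemma \ref{LA}, $\Phi_\eps\in\A$, and for bounded $t$
\begin{equation}\label{test}
E\big(S_\chi\Phi_\eps(L\cdot/t)\big)=8\pi+8\pi\eps^2L\big(t^2-t\gamma(\cos\chi,\lambda)\big)+O(\eps^2).
\end{equation}

\begin{lem}\label{Lrad}
Every minimizer has $E(m)<8\pi$. There is an absolute constant $T\ge100$ such that its radius $\rho$ from Lemma \ref{Lconc} satisfies $2/T\le\rho L\le T/2$.
\end{lem}

\noindent\textbf{Proof.} Taking $\cos\chi=c_\lambda$ and $t=\bar\gamma/2$ in \eqref{test} gives $E(m)\le8\pi-\eps^2L/C$. By \eqref{Eu} and \eqref{c1}, $E(m)\ge8\pi-C\sigma\delta$. Hence $\delta\ge\eps/C$.

On the disc of radius $\delta^{-1/5}$, \eqref{c2} bounds the $L^2$ norm of $u-\Phi$ by $C$. The integral of $|\Phi+e_3|^2$ over this disc is at least $|\log\delta|/C\ge L/C$. So $\|u+e_3\|_2^2\ge L/C$, and \eqref{c1} gives $\delta\le C\eps$. It remains to note that $\rho L=\delta/\eps$.\qed

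\medskip
We now introduce coordinates on the axially symmetric maps near $\Phi_\eps$. For radial functions let
\[
\|z\|_X^2=\int\big(|\nabla z|^2+(r^{-2}+\eps^2)|z|^2\big).
\]
In the variable $\log r$ this dominates the norm of $H^1(\R)$. So $\|z\|_\infty\le C\|z\|_X$, and $z$ vanishes at $0$ and at infinity. Let $X$ be the space of radial pairs $z=(f,\psi)$ with finite norm, and put
\[
X^\perp=\Big\{z\in X:\int z\,\frac{\sin\Theta}{r^2}=0\Big\},\qquad
U_z=\cos\psi\,(-\sin\theta\,e_r+\cos\theta\,e_3)+\sin\psi\,e_\varphi,
\]
where $\theta=\Theta_\eps+f$. For an axially symmetric field $\xi$, we write $\|\xi\|_X$ for the norm of $(\xi_r,\xi_\varphi,\xi_3)$. Then
\begin{equation}\label{X}
\|\nabla\xi\|_2+\eps\|\xi\|_2+\eps^{1/2}[\xi]\le C\|\xi\|_X .
\end{equation}
Let $I=[1/T,T]$. For $q=(t,\chi,\lambda)\in I\times\R\times[0,1]$, let $F(z,q)$ be the right side of \eqref{scal} with $U=U_z$.

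\begin{lem}\label{Lred}
There is $r_0>0$, independent of $\eps$ and $q$, such that $U_z\in\A$ for $\|z\|_X\le r_0$, and $F(\cdot,q)$ has a unique minimizer $z(q)$ on $\{z\in X^\perp:\|z\|_X\le r_0\}$. The map $q\mapsto z(q)$ is smooth, and for each multi-index $\beta$
\begin{equation}\label{zq}
\|\partial_q^\beta z(q)\|_X+\|\partial_q^\beta(U_{z(q)}-\Phi_\eps)\|_X\le C_\beta\,\eps .
\end{equation}
Moreover $\RR(q):=F(z(q),q)=F(0,q)+O(\eps^2)$.
\end{lem}

\noindent\textbf{Proof.} Scalar radial functions with the norm $\|\cdot\|_X$ form a Banach algebra, uniformly in $\eps$. Multiplication by $\sin\Theta_\eps$ or $\cos\Theta_\eps$ is uniformly bounded on it, since $|\partial_r\Theta_\eps|\le C/r$. The field $U_z-\Phi_\eps$ is an entire power series in $z$ with no constant term. So it is a smooth function of $z$, and each derivative is bounded on the unit ball uniformly in $\eps$.

By \eqref{basic} and \eqref{X}, the same holds for $F$ as a function of $(z,q)$. The term containing $B$ contributes $O(\eps L)$ to each derivative. Also $D(U_z)<16\pi$, and hence $U_z\in\A$, when $z$ is small. The local part of $F$ is
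\[
\int\Big(\cos^2\psi\,|\nabla\theta|^2+|\nabla\psi|^2+(r^{-2}+\eps^2t^2)(1-\cos^2\psi\cos^2\theta)\Big).
\]

Its first variation at $z=0$ is $2\int gf$, where
\[
g=-\Delta\Theta_\eps+(r^{-2}+\eps^2t^2)\sin\Theta_\eps\cos\Theta_\eps .
\]
Since $\Delta\Theta=r^{-2}\sin\Theta\cos\Theta$, the function $g$ and its $t$-derivatives are bounded by $C\eps^2/r$ and vanish for $r\ge2/\eps$. Their norms in $X^*$ are therefore $O(\eps)$. As $[\Phi_\eps+e_3]\le C$, the term containing $B$ contributes $O(\eps^{3/2}L)$, by \eqref{basic} and \eqref{X}. Thus
\begin{equation}\label{grad}
\|\partial_q^\beta\partial_zF(0,q)\|_{X^*}\le C_\beta\,\eps .
\end{equation}

For the second variation we use $r\partial_r\Theta=\sin\Theta\le2/r$ and $|\Theta_\eps-\Theta|+r|\partial_r(\Theta_\eps-\Theta)|\le C\eps$. These give
\[
\tfrac12\partial_z^2F(0,q)[z,z]=\int\Big(|\nabla z|^2+\frac{\cos2\Theta}{r^2}|z|^2+\eps^2t^2|z|^2\Big)+O(\eps L)\|z\|_X^2 .
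\]
In the variable $s=\log r$, the first two terms are $2\pi$ times the quadratic form of $-\partial_s^2+1-2\operatorname{sech}^2s$. This operator has spectrum $\{0\}\cup[1,\infty)$, and its kernel is spanned by $\operatorname{sech}s=\sin\Theta$. So the second variation is uniformly coercive on $X^\perp$.

By the bound on third derivatives, $F(\cdot,q)$ is uniformly convex on a ball of fixed radius $r_0$ in $X^\perp$. By \eqref{grad}, its unique minimizer there has norm $O(\eps)$, and $\RR(q)=F(0,q)+O(\eps^2)$. The implicit function theorem shows that $z(q)$ is smooth.

Finally, apply $\partial_q^\beta$ to the equation $\partial_zF(z(q),q)|_{X^\perp}=0$. This expresses $\partial_z^2F\,\partial_q^\beta z$ as a sum of terms of two kinds. One is $-(\partial_q^\beta\partial_zF)(z(q),q)$, which is $O(\eps)$ by \eqref{grad}. Each of the others contains a lower derivative of $z$ as a factor. Induction gives \eqref{zq}.\qed

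\medskip
Put $M_q=S_\chi U_{z(q)}(L\cdot/t)$. Then $M_q\in\A$ and $E(M_q)=\RR(q)$.

\begin{lem}\label{Lfam}
Every minimizer of $E$ is a translate of some $M_q$, where $(t,\chi)$ minimizes $\RR(\cdot,\cdot,\lambda)$ on $I\times\R$.
\end{lem}

\noindent\textbf{Proof.} It suffices to treat an arbitrary sequence of minimizers with $\sigma\to0$ and $\lambda\in[0,1]$. Let $u$ be as in Lemma \ref{Lconc}. It is axially symmetric by Section 2.1.

For $(s,\alpha)$ in a small fixed disc, $S_\alpha u(e^s\cdot)$ is uniformly close to $\Phi_\eps$. It therefore equals $U_z$ for a unique small continuous radial pair $z=z_{s,\alpha}$. The weight $r^{-2}\sin\Theta$ is integrable. So the continuous map
\[
(s,\alpha)\longmapsto\int z_{s,\alpha}\,r^{-2}\sin\Theta
\]
converges uniformly to the map obtained with $\Phi,\Theta$ in place of $u,\Theta_\eps$. The limit vanishes at the origin and has derivative $4\pi\operatorname{diag}(1,-1)$ there. By Brouwer's theorem there is a zero $(s,\alpha)\to0$. We absorb it into $\rho$ and $\chi$. Then $u=U_z$ with $z$ satisfying the orthogonality conditions, $t=\rho L\in I$, and
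\[
\|u-\Phi_\eps\|_\infty+\|\nabla(u-\Phi_\eps)\|_2+\eps\|u-\Phi_\eps\|_2\to0 .
\]

We check that $\|z\|_X\to0$. Pointwise,
\[
|z|\le C|u-\Phi_\eps|,\qquad |\nabla z|\le C|\nabla(u-\Phi_\eps)|+C|z|/r .
\]
For $r\notin[1/2,2]$, the third components of $u$ and $\Phi_\eps$ have the same sign and are bounded away from zero. There, axial symmetry gives
\[
|z|/r\le C|u'-\Phi_\eps'|/r\le C|\nabla(u-\Phi_\eps)|.
\]
On $[1/2,2]$ we use uniform convergence. This proves $\|z\|_X\to0$.

Consequently $\min_\A E=F(z,q)\ge\RR(q)\ge\min_\A E$, and so $z=z(q)$. Since $\RR\ge\min_\A E$ at every $(t,\chi)$, the lemma follows.\qed

\medskip
The Dirichlet energy is invariant under dilations and under $S_\alpha$. Every minimizer therefore satisfies the two Pohozaev identities
\begin{equation}\label{Poh}
2A(m)+B(m)=0,\qquad \frac{d}{d\alpha}\Big|_{\alpha=0}B(S_\alpha m)=0 .
\end{equation}
We expand them along the family $M_q$. Taking the mirror image changes $(\chi,\psi)$ into $(-\chi,-\psi)$ and preserves $F$. By uniqueness of $z(q)$,
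\begin{equation}\label{mirror}
M_{(t,-\chi,\lambda)}\text{ is the mirror image of }M_{(t,\chi,\lambda)},
\end{equation}
and $\RR$ is even and $2\pi$-periodic in $\chi$.

\begin{lem}\label{LPoh}
We have $\RR(t,\chi,\lambda)=G(t,\cos\chi,\lambda)$ with $G$ smooth on $I\times[-1,1]\times[0,1]$. Moreover $\partial_tG=8\pi\eps^2L\,P_1$ and $\partial_cG=8\pi\eps^2Lt\,P_2$, where
\begin{equation}\label{P}
P_1=2t-\gamma(c,\lambda)+O(L^{-1}),\qquad P_2=\kappa(1-\lambda)c-\lambda+O(\eps^{1/2}).
\end{equation}
The error bounds hold in the $C^1$ norm with respect to $(t,c,\lambda)$.
\end{lem}

\noindent\textbf{Proof.} Write $U=U_{z(q)}=\Phi_\eps+\xi$. Since $z(q)$ is a critical point in the fixed space $X^\perp$,
\[
\partial_t\RR=\eps^2\big(2tA(U)+LB(S_\chi U)\big),\qquad
\partial_\chi\RR=\eps^2Lt\,\frac{d}{d\alpha}\Big|_{\alpha=\chi}B(S_\alpha U).
\]
Up to positive factors, these are the left sides of \eqref{Poh} for $m=M_q$. By \eqref{X} and \eqref{zq}, the field $\xi$ and all its $q$-derivatives satisfy
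\[
\|\xi\|_2\le C,\qquad [\xi]\le C\eps^{1/2},\qquad
\Big|\int\Phi_\eps'\cdot\xi'\Big|\le\|r\Phi_\eps'\|_2\,\|\xi/r\|_2\le C .
\]
With Lemma \ref{LA}, we obtain in every $C^k$ norm
\begin{align*}
\partial_t\RR&=8\pi\eps^2L\big(2t-\gamma(\cos\chi,\lambda)+O(L^{-1})\big),\\
\partial_\chi\RR&=8\pi\eps^2Lt\big(\sin\chi\,\partial_c\gamma(\cos\chi,\lambda)+O(\eps^{1/2})\big).
\end{align*}
The first error is even in $\chi$ and the second is odd. Expand $\RR$ and both errors in Fourier series in $\chi$. The functions $\cos j\chi$ and $\sin j\chi/\sin\chi$ are Chebyshev polynomials in $c=\cos\chi$, whose $C^k$ norms on $[-1,1]$ grow only polynomially in $j$. The Fourier coefficients, and their derivatives in $t$ and $\lambda$, decay faster than any power of $j$, with the same factors $L^{-1}$ and $\eps^{1/2}$ for the two errors. So $G$ is smooth, and \eqref{P} follows from $\partial_cG=-\partial_\chi\RR/\sin\chi$.\qed

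\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.} By Lemma \ref{Lfam}, we may take $m=M_q$, where $(t,c)=(t,\cos\chi)$ minimizes $G(\cdot,\cdot,\lambda)$. The estimate for $U-\Phi$ follows from \eqref{zq} and Lemma \ref{LA}. Minimality in $c$ gives
\begin{equation}\label{V2}
(\tilde c-c)\,P_2(t,c,\lambda)\ge0\quad\text{for all }\tilde c\in[-1,1].
\end{equation}
If $\lambda\ge3/4$, then $P_2<0$ everywhere, because $\kappa<1$. So $c=1=c_\lambda$. If $\lambda\le3/4$, take $\tilde c=c_\lambda$ in \eqref{V2} and add the inequality
$(c-c_\lambda)(\kappa(1-\lambda)c_\lambda-\lambda)\ge0$. This gives $|c-c_\lambda|\le C\eps^{1/2}$.

In both cases $P_1(\tilde t,c,\lambda)=2\tilde t-\bar\gamma+O(L^{-1})$ for $\tilde t\in I$. Since $\bar\gamma/2\in[\pi^2/512,1/2]$, the point $t$ is not an endpoint of $I$. Therefore
\begin{equation}\label{V1}
P_1(t,c,\lambda)=0,
\end{equation}
and $t=\bar\gamma/2+O(L^{-1})$. The energy expansion follows from \eqref{test} and Lemma \ref{Lred}.\qed

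\section{Uniqueness of minimizers for the dipolar energy}

We begin with the azimuthal component. The next proof is the reflection and unique continuation argument of \cite{Lo,Ma,ZZ}, carried out in the target.

\begin{lem}\label{Lrefl}
Let $m$ be an axially symmetric minimizer. Then either $m_\varphi\equiv0$, or $m_\varphi(r)\ne0$ for all $r>0$. If $\lambda=0$, then $m_r\equiv0$.
\end{lem}

\noindent\textbf{Proof.} The field $m_\varphi e_\varphi$ is divergence free and orthogonal to $\nabla m_3$, so $B(m)$ does not depend on it. Replacing $m_\varphi$ by $|m_\varphi|$ therefore gives another minimizer. Both maps are in $H^2_{\rm loc}$ by Lemma \ref{Lconc}, so $m_\varphi$ and $|m_\varphi|$ are $C^1$ on $(0,\infty)$. Hence $\partial_rm_\varphi=0$ at any positive zero of $m_\varphi$.

By \eqref{K}, $\K(m+e_3)$ has no azimuthal component. So \eqref{EL} gives
\[
-\partial_r^2m_\varphi-r^{-1}\partial_rm_\varphi+(r^{-2}+\sigma^2)m_\varphi=(|\nabla m|^2+H\cdot m)\,m_\varphi .
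\]
We read this as a linear equation with locally integrable coefficients on $(0,\infty)$. A double zero then forces $m_\varphi\equiv0$.

Now let $\lambda=0$, and replace $(m_r,m_\varphi)$ by $(0,|m'|)$. This does not increase $D$. It preserves $A$, $m_3$ and the degree, and it removes the second term of \eqref{B}. That term is positive unless $\dv m'=0$. By minimality $rm_r$ is constant, and so $m_r\equiv0$.\qed

\begin{lem}\label{LNeel}
The map $M_q$ is of N\'eel type if and only if $\sin\chi=0$.
\end{lem}

\noindent\textbf{Proof.} If $\sin\chi=0$, then $M_q$ equals its mirror image by \eqref{mirror}. Conversely, suppose that the azimuthal component of $M_q$ vanishes. This means that
\[
\cos\chi\,\tan\psi=\sin\chi\,\sin\theta\quad\text{for all }r.
\]
By \eqref{zq}, $\psi=O(\eps)$ and $\sin\theta=\sin\Theta+O(\eps)$ uniformly. Taking $r=1$ gives $\tan\chi=O(\eps)$. Then $\psi=\tan\chi\,(\sin\Theta+O(\eps))$ uniformly. Since $z(q)\in X^\perp$, we get $(4\pi+O(\eps))\tan\chi=0$.\qed

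\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.} Minimizers exist by the theorem of \cite{BMS} quoted in the introduction. Each is a translate of some $M_q$ for which $(t,\cos\chi)$ solves \eqref{V2}--\eqref{V1}.

\medskip
\noindent\emph{Step 1. Subtracting the Pohozaev identities.}
Let $(t_1,c_1)$ and $(t_2,c_2)$ be two solutions of \eqref{V2}--\eqref{V1} in $I\times[-1,1]$. By \eqref{P}, $\partial_tP_1\ge1$ and $|\partial_cP_1|\le C$. So \eqref{V1} gives
\[
|t_1-t_2|\le C|c_1-c_2|.
\]
Using \eqref{P} again, we find
\begin{equation}\label{diff}
P_2(t_1,c_1,\lambda)-P_2(t_2,c_2,\lambda)=\big(\kappa(1-\lambda)+O(\eps^{1/2})\big)(c_1-c_2).
\end{equation}
By \eqref{V2}, the left side times $c_1-c_2$ is nonpositive. Hence $c_1=c_2$ if $\lambda\le3/4$. If $\lambda\ge3/4$, then $c_1=c_2=1$, as seen above. In both cases $t_1=t_2$.

So the system \eqref{V2}--\eqref{V1} has exactly one solution $(t,c)$. The minimizers are precisely the translates of $M_{(t,\pm\chi,\lambda)}$ with $\chi=\arccos c$. By Theorem \ref{T2}, $c>-1$.

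If $c=1$, there is one minimizer up to translations, and it is of N\'eel type by Lemma \ref{LNeel}. If $c<1$, the two maps are distinct mirror images, by \eqref{mirror} and Lemma \ref{LNeel}. They are not translates of each other, because they share the nonzero $L^2$ function $m_3+1$, which cannot be periodic. Lemma \ref{Lrefl} gives the remaining properties in (ii).

\medskip
\noindent\emph{Step 2. The threshold.}
By Theorem \ref{T2} and its proof, $c<1$ for $\lambda\le2/5$ and $c=1$ for $\lambda\ge3/4$. For $\lambda\in[2/5,3/4]$ we have $1/5\le\gamma(1,\lambda)\le1$. So $P_1(\cdot,1,\lambda)$ has a unique zero $\tau(\lambda)\in I$, and $|d\tau/d\lambda|\le C$. The function
\[
p(\lambda)=P_2(\tau(\lambda),1,\lambda)=(1+\kappa)(\lambda_*-\lambda)+O(\eps^{1/2})
\]
satisfies this expansion in $C^1$. It is therefore strictly decreasing, and it has a unique zero $\lambda_\sigma=\lambda_*+O(\eps^{1/2})$.

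The pair $(\tau(\lambda),1)$ solves \eqref{V2}--\eqref{V1} if and only if $p(\lambda)\le0$. By Step 1, $c=1$ if and only if $\lambda\ge\lambda_\sigma$. This proves (i) and (ii).

\medskip
\noindent\emph{Step 3. The angle below the threshold.}
Let $2/5\le\lambda<\lambda_\sigma$. Then $P_2(t,c,\lambda)=0$. Formula \eqref{diff} used only \eqref{V1}, so it applies to $(\tau(\lambda),1)$ and $(t,c)$. It gives
\[
\big(\kappa(1-\lambda)+O(\eps^{1/2})\big)(1-c)=p(\lambda)=\big(1+\kappa+O(\eps^{1/2})\big)(\lambda_\sigma-\lambda),
\]
which is (iii). For $\lambda\le2/5$, (iii) follows from Theorem \ref{T2} and the identity
$1-c_\lambda=(\lambda_*-\lambda)/(\lambda_*(1-\lambda))$.\qed

\appendix
\section{Appendix}

We compute here the energy of the truncated profile. The leading constants also appear in \cite{BMS}.

\begin{lem}\label{LA}
As $\eps\to0$, we have $\|\Phi_\eps-\Phi\|_\infty+\|\nabla(\Phi_\eps-\Phi)\|_2=O(\eps)$, $[\Phi_\eps+e_3]\le C$, and
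\begin{gather*}
D(\Phi_\eps)=8\pi+O(\eps^2),\qquad A(\Phi_\eps)=8\pi L+O(1),\\
B(S_\chi\Phi_\eps)=-8\pi\gamma(\cos\chi,\lambda)+O(\eps^{1/2}).
\end{gather*}
The last estimate holds with all derivatives in $(\chi,\lambda)$.
\end{lem}

\noindent\textbf{Proof.} The maps $\Phi_\eps$ and $\Phi$ agree for $r\le1/\eps$. For larger $r$, both are within $2/r$ of $-e_3$ and have gradients bounded by $C/r^2$. Since $D(\Phi)=8\pi$ and $|\Phi'|^2=4r^2/(1+r^2)^2$, the bounds on $\Phi_\eps-\Phi$, $D$ and $A$ follow. By \eqref{basic}, we also have $[\Phi+e_3]\le C$ and
\[
[\Phi_\eps-\Phi]\le C\|\nabla(\Phi_\eps-\Phi)\|_{4/3}\le C\eps^{1/2}.
\]
So it remains to compute $B(S_\chi\Phi)$.

Put $c=\cos\chi$. The DMI term is
\[
-2\lambda c\int\frac{8r^2}{(1+r^2)^3}=-8\pi\lambda c .
\]
The Fourier transforms of $\Phi_3+1=2/(1+r^2)$ and $\dv(S_\chi\Phi)'=-4c/(1+r^2)^2$ are $4\pi K_0(|k|)$ and $-4\pi c|k|K_1(|k|)$, where $K_0,K_1$ are the modified Bessel functions. By \eqref{K}, the dipolar terms add up to
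\[
4\pi(1-\lambda)\int_0^\infty s^2\big(c^2K_1(s)^2-K_0(s)^2\big)\,ds=\frac{\pi^3}8(1-\lambda)(3c^2-1).
\]
Here we used the classical formula
\[
\int_0^\infty s^2K_\nu(s)^2\,ds=\tfrac12\Gamma(\tfrac32)^2\,\Gamma(\tfrac32+\nu)\,\Gamma(\tfrac32-\nu),\qquad \nu=0,1.
\]
The two contributions sum to $-8\pi\gamma(c,\lambda)$.\qed

\end{document}
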